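\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=28mm,bottom=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathcal O}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}

\title{Simply connected Godeaux surfaces\\ over the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
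\maketitle

\begin{abstract}
We show that the surfaces defined over $\QQ$ are Zariski dense in the 8-dimensional family of simply connected numerical Godeaux surfaces of Schreyer and Stenger, and that every member of the family is a limit of surfaces defined over $\QQ(i)$. The parameter space has the Hilbert property, and its rational points are dense in its smooth real points.
\end{abstract}

\tableofcontents

\section*{Introduction}

A numerical Godeaux surface is a minimal surface of general type with $p_g=q=0$ and $K^2=1$. Those with non-trivial torsion form unirational families, by work of Reid (\cite{Reid}) and of Dias and Rito (\cite{DR}). The first simply connected example is due to Barlow (\cite{Barlow}). Schreyer and Stenger (\cite{SS}) constructed an 8-dimensional family which contains Barlow's surface and is dense in an irreducible component $\sM$ of the moduli space.

Their construction starts from a line on an intersection $Q\subset\PP^{11}$ of four quadrics, and it does not come with a rational parametrization. They leave open whether the space of these lines modulo a torus is unirational, and their computations point to a Calabi--Yau fivefold instead (\cite{SS}, Remark 4.5). Their method yields general members over number fields of degree 8, where the field changes from surface to surface (\cite{SS}, Remark 4.3).

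Special members are known over smaller fields. Szab\'o (\cite{Szabo}) gives examples with eight $(-2)$-curves over $\QQ$ and over $\QQ(\sqrt{-19})$. To our knowledge, the Macaulay2 package accompanying \cite{SS} can also choose rational points on one rational hypersurface of the fivefold. All these surfaces lie in a proper closed subset of the parameter space.

In this article we prove that no field extension is needed. \emph{The surfaces defined over $\QQ$ are Zariski dense in $\sM$, and those defined over $\QQ(i)$ are dense in the classical topology.} In addition, the parameter space satisfies Hilbert's irreducibility theorem over every number field, and its rational points are dense in every connected component of its smooth real locus. We do not classify the torsion-free Godeaux surfaces here; all statements concern the component $\sM$.

In Section \ref{sec_inv} we translate a general line in $Q$ into four involutions of $\PP^1$, together with a fixed point for each of their four triple products. In Section \ref{sec_K3} we keep three involutions fixed and let the fourth vary. The result is a K3 surface with elliptic fibrations of positive rank over the ground field. These K3 surfaces form a family over a rational base.

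In Section \ref{sec_points} we prove the main result, Theorem \ref{thm_main}. The method of propagating rational points along two elliptic fibrations is due to Swinnerton-Dyer (\cite{SD}) and Bogomolov and Tschinkel (\cite{BT}). Its use for the Hilbert property is due to Corvaja and Zannier (\cite{CZ}) and Demeio (\cite{Demeio}). Our contribution is to find this structure over $\QQ$ in the Godeaux family, and to reach all real components by changing the involution that moves. Apart from the results quoted from \cite{SS}, nothing depends on a computer calculation.

\section{Preliminaries}

We fix the following conventions.
\begin{itemize}
\item $\Bbbk$ is a subfield of $\CC$, and $\KK\in\{\RR,\CC\}$ is its topological closure;
\item $V$ is the space of linear forms in $x_0,x_1$, and $\PP^1$ is the space of lines in $V$;
\item $\PP^2$ is the projective space of traceless endomorphisms of $V$;
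\item irreducible means geometrically irreducible.
\end{itemize}

The space $\PP^{11}$ has coordinates $a_{ij}$ with $0\le i,j\le3$ and $i\ne j$. The variety $Q$ is defined by
\begin{align*}
q_0&=a_{12}a_{13}-a_{21}a_{23}+a_{31}a_{32}, &
q_1&=a_{02}a_{03}-a_{30}a_{32}+a_{20}a_{23},\\
q_2&=a_{10}a_{13}-a_{01}a_{03}+a_{30}a_{31}, &
q_3&=a_{01}a_{02}-a_{10}a_{12}+a_{20}a_{21}.
\end{align*}
Thus $q_l=\sum_{i\ne l}\pm a_{ij}a_{ik}$, where $\{i,j,k,l\}=\{0,1,2,3\}$. A \emph{parametrized line} in $Q$ is a tuple $(a_{ij})\in V^{12}$ which spans $V$ and satisfies these four equations in $S^2V$.

\begin{theorem}[\cite{SS}, Section 3, Theorem 5.1, Corollary 5.2, Proposition 5.6 and its proof]\label{thm_SS}
\leavevmode
\begin{enumerate}
\item[(i)] $Q$ is an irreducible complete intersection of dimension 7, and its singular locus has dimension 3.
\item[(ii)] The Barlow surface corresponds to a line in the smooth locus of $Q$ with normal bundle $\sO(1)^2\oplus\sO^4$. Hence this line lies on a unique component $F$ of the Fano variety of lines $F_1(Q)$.
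\item[(iii)] A parametrized line determines a system of homogeneous linear equations, whose coefficients are polynomials over $\QQ$ in the coefficients of the $a_{ij}$. For a general line of $F$ the solution space has dimension 4, and a general solution defines a simply connected numerical Godeaux surface. These surfaces are dense in an 8-dimensional component $\sM$ of the moduli space, which contains the Barlow surface.
\end{enumerate}
\end{theorem}

The solution spaces form a vector bundle of rank 4 over a dense open set of parametrized lines of $F$. We denote its total space by $\sP$ and call it the \emph{parameter space}.

\begin{remark}\label{rem_field}
If a general point of $\sP$ has coordinates in $\Bbbk$, then its surface is defined over $\Bbbk$. Indeed, the point gives the middle matrix of a self-dual free resolution of the canonical ring over the coordinate ring of $\PP(2^2,3^4)$. The other two matrices are its syzygy matrix and the transpose of the latter. The canonical model is the normalization of the support of the resolved module (\cite{SS}, Lemma 2.4). Syzygies, normalization and minimal resolution all commute with extensions of $\Bbbk$.
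\end{remark}

Let $Y$ be an irreducible variety over $\Bbbk$. A subset of $Y(\Bbbk)$ is \emph{thin} if it lies in a finite union of proper closed subsets and of sets $f(Y'(\Bbbk))$, where $Y'$ is integral and $f\colon Y'\to Y$ is dominant and generically finite of degree at least 2. The variety $Y$ has the \emph{Hilbert property} if $Y(\Bbbk)$ is not thin. This property is birationally invariant, and rational varieties over number fields have it (\cite{Serre}, Chapter 3). We use two criteria.

\begin{theorem}[special case of the main theorem of \cite{Demeio}; see also \cite{GM}, Theorem 6.1]\label{thm_Demeio}
Let $S$ be a K3 surface over a number field $\Bbbk$ with two elliptic fibrations $S\to\PP^1$ over $\Bbbk$, such that no curve is contracted by both. If $S(\Bbbk)$ is Zariski dense, then $S$ has the Hilbert property.
\end{theorem}

\begin{theorem}[\cite{BFP}, Theorem 1.1]\label{thm_BFP}
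Let $Y\to B$ be a dominant morphism of varieties over $\Bbbk$. If the points $b\in B(\Bbbk)$ whose fiber is a variety with the Hilbert property form a set which is not thin, then $Y$ has the Hilbert property.
\end{theorem}

\section{Lines in $Q$ and four involutions of $\PP^1$}\label{sec_inv}

In this section we replace the forms $a_{ij}$ by their classes in $\PP^1$ and show that only a split torus is lost.

\begin{definition}
Let $L\subset V^{12}$ be the variety of parametrized lines in $Q$ for which the $a_{ij}$ are pairwise linearly independent. Let $Z\subset(\PP^1)^{12}$ be the variety of tuples $(p_{ij})$ of pairwise distinct points such that, for each $l$, the three products $p_{ij}p_{ik}$ with $i\neq l$ are collinear in $\PP(S^2V)$.
\end{definition}

Both varieties are defined over $\QQ$. The group $S_4$ acts on $Z$ by permuting the indices.

\begin{lemma}\label{lem_general}
Every parametrization of a general line of $F$ belongs to $L$.
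\end{lemma}

\begin{proof}
By Theorem \ref{thm_SS}(i), the homogeneous coordinate ring of $Q$ is a complete intersection which is regular in codimension $\le3$. It is therefore factorial (\cite{SGA2}, XI, Corollaire 3.14). The twelve coordinates have degree one, so they are pairwise non-associate primes. Hence any two of them cut out a subset of codimension 2 in $Q$.

The Barlow line is a free rational curve in the smooth locus of $Q$, so its general deformation misses these finitely many subsets (\cite{Kollar}, Proposition II.3.7). Two linear forms without a common zero on a line are linearly independent.
\end{proof}

\begin{lemma}\label{lem_torus}
Over $\QQ$, the map $L\to Z$ given by $p_{ij}=[a_{ij}]$ is a Zariski locally trivial bundle with fiber $\Gm^4$.
\end{lemma}

\begin{proof}
Locally on $Z$ choose representatives $b_{ij}\in V$ of the $p_{ij}$, and write $a_{ij}=s_{ij}b_{ij}$. For each $l$, the three products $b_{ij}b_{ik}$ are linearly dependent and pairwise independent. So they satisfy a relation which is unique up to a scalar and has no zero coefficient. The equation $q_l=0$ thus says that
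\[
s_{ij}s_{ik}=c_{il}\,t_l\qquad(i\ne l)
\]
for a unique $t_l\ne0$, where the $c_{il}$ are local units on $Z$. Hence $L$ is locally a pullback of the homomorphism
\[
\varphi\colon\Gm^{16}\to\Gm^{12},\qquad (s,t)\mapsto(s_{ij}s_{ik}/t_l)_{i\ne l}.
\]
The functions $\mu_i=s_{ij}s_{ik}s_{il}$ and $\nu=t_0t_1t_2t_3$ identify $\ker\varphi$ with
\[
\{(\mu,\nu)\in\Gm^5\mid \nu^3=(\mu_0\mu_1\mu_2\mu_3)^2\}.
\]
The inverse is $t_i=\nu/\mu_i^2$, $s_{ij}=\mu_i/t_j$. Since $2$ and $3$ are coprime, this group is a torus of dimension 4. So $\varphi$ is a surjection of split tori with connected kernel, and it splits.
\end{proof}

Next we recall the classical description of collinear pairs of points. For a traceless endomorphism $v\ne0$ of $V$, the expression $a\wedge vb$ is symmetric in $a,b\in V$. Its vanishing defines a line $H_v\subset\PP(S^2V)$, and $v\mapsto H_v$ identifies $\PP^2$ with the dual plane. There are two cases.
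\begin{itemize}
\item If $\det v\ne0$, then $v$ induces an involution $\iota$ of $\PP^1$, and $pp'\in H_v$ if and only if $\iota(p)=p'$.
\item If $\det v=0$, then $v$ is nilpotent with kernel $y\in\PP^1$, and $H_v$ consists of the products $yp$. We write $v=n_y$.
\end{itemize}
Disjoint pairs cannot lie on a line of the second kind. Therefore a point of $Z$ determines four invertible elements $v_0,\dots,v_3\in\PP^2$, whose involutions satisfy
\begin{equation}\label{eq_inv}
\iota_l(p_{ij})=p_{ik}\qquad\text{for }\{i,j,k,l\}=\{0,1,2,3\}.
\end{equation}
In particular, $p_{ij}$ is a fixed point of $\iota_k\iota_j\iota_l$, and it determines $p_{ik}$ and $p_{il}$. Finding such a triple for three given involutions is Castillon's problem.

\begin{lemma}\label{lem_dominant}
Every irreducible component of $Z$ dominates $(\PP^2)^4$ under the map $(v_0,\dots,v_3)$.
\end{lemma}

\begin{proof}
The variety $Z$ is cut out by four determinants in an open subset of $(\PP^1)^{12}$, so each component has dimension at least 8. A fiber of the map is finite unless one of the four triple products is the identity.

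By \eqref{eq_inv}, the equality $\iota_k=\iota_l$ would give $p_{ik}=p_{il}$. So the four involutions are distinct, and at most one triple product is trivial. Thus all fibers have dimension at most 1. If $\iota_1\iota_2\iota_3=1$, then $\iota_1$ and $\iota_2$ are distinct commuting involutions, and they determine $\iota_3$. Such quadruples depend on 5 parameters. Hence the infinite fibers fill a set of dimension at most 6, and the map is generically finite on every component.
\end{proof}

\section{A family of K3 surfaces}\label{sec_K3}

From now on $\{i,j,k\}=\{1,2,3\}$. We fix $v_1,v_2,v_3$ and let $v=v_0$ vary. For traceless $u,v,w$ put
\[
D(u,v,w)=\tr(uvw)^2-4\det u\,\det v\,\det w .
\]
This is the discriminant of the characteristic polynomial of $uvw$. The form $\tr(uvw)$ is alternating, so $D$ is symmetric. We write $D_i(v)=D(v_j,v,v_k)$.

\begin{definition}
A triple $(v_1,v_2,v_3)\in(\PP^2)^3$ is \emph{admissible} if the $v_i$ are invertible and linearly independent, all $\tr(v_jv_k)$ are non-zero, and the conics $D_i=0$ meet pairwise in four distinct points and have no common point.
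\end{definition}

\begin{lemma}\label{lem_admissible}
The admissible triples form a non-empty open set.
\end{lemma}

\begin{proof}
The conditions are open, so one example over $\CC$ suffices. Put $\langle u,v\rangle=\frac12\tr(uv)$. Then $\det v=-\langle v,v\rangle$, and $\tr(uvw)^2$ is $-4$ times the Gram determinant of $u,v,w$.

Choose a basis with $\langle v_i,v_i\rangle=1$ and $\langle v_j,v_k\rangle=2$. Its Gram determinant is 5. For $v=\sum z_iv_i$ we get
\[
\tfrac14D_i=z_1^2+z_2^2+z_3^2+4(z_1z_2+z_1z_3+z_2z_3)-5z_i^2 .
\]
The common zeros of $D_1$ and $D_2$ are given by
\[
z_2=z_1,\quad z_1^2+8z_1z_3+z_3^2=0\qquad\text{or}\qquad z_2=-z_1,\quad z_3^2=7z_1^2 .
\]
These are four distinct points. None has $z_3^2=z_1^2$, so none lies on $D_3=0$. The other pairs follow by symmetry.
\end{proof}

Let $B$ be the variety of tuples $b=(p_{01},p_{02},p_{03},v_1,v_2,v_3)$ such that the $p_{0i}$ are distinct, $p_{0j}p_{0k}\in H_{v_i}$, and $(v_1,v_2,v_3)$ is admissible. It is non-empty, because $Z$ is non-empty by Lemma \ref{lem_general} and dominates $(\PP^2)^4$. The condition on each $v_i$ is linear. So $B$ is open in a fiber product of three projectivized vector bundles over $(\PP^1)^3$. In particular, $B$ is smooth and rational over $\QQ$, and $B(\Bbbk)$ is dense in $B(\KK)$.

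A point of $Z$ above $b$ is determined by the three points $\xi_i=p_{i0}$, since $p_{ij}=\iota_k(\xi_i)$ by \eqref{eq_inv}. The remaining condition is that the products $\iota_j(\xi_i)\iota_k(\xi_i)$ lie on a line $H_v$. This leads us to the surfaces
\[
S_b=\{(v,\xi_1,\xi_2,\xi_3)\in\PP^2\times(\PP^1)^3\mid v_j\xi_i\wedge vv_k\xi_i=0\ \text{ for } i=1,2,3\}.
\]
They are the fibers of a projective morphism $\sS\to B$ over $\QQ$. The part of $Z$ on which $(v_1,v_2,v_3)$ is admissible is the open subset of $\sS$ where the twelve points are distinct.

\begin{proposition}\label{prop_K3}
The morphism $\sS\to B$ is a smooth family of K3 surfaces. For $b\in B(\Bbbk)$, the following hold over $\Bbbk$.
\begin{enumerate}
\item[(i)] $S_b$ is isomorphic to the surface $\{w_i^2=D_i(v),\ i=1,2,3\}\subset\PP^5$.
\item[(ii)] $S_b$ has two elliptic fibrations $\pi,\pi'$, and no curve is contracted by both.
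\item[(iii)] The locus $\det v=0$ is a union of eight curves $\Gamma_e\cong\PP^1$, each of which is a section of both fibrations.
\item[(iv)] Each of the two fibrations has a translation of infinite order.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $v_j^{-1}$ is proportional to $v_j$, the $i$-th equation says that $\xi_i$ is an eigenline of $v_jvv_k$. For $v\ne0$ this matrix is never scalar. Otherwise $v$ would be proportional to $v_jv_k$, whose trace is non-zero. Hence
\[
v\longmapsto\big(\xi\mapsto \xi\wedge v_jvv_k\xi\big)
\]
is a linear isomorphism onto the space of binary quadratic forms, under which $D_i$ becomes the discriminant. So the conic $D_i=0$ is smooth, and the $i$-th equation defines the double plane $w_i^2=D_i(v)$. The two ordered eigenlines $(\xi_i,\xi_i')$ identify this double plane with $\PP^1\times\PP^1$.

The surface $S_b$ is the fiber product of the three double planes, which gives (i). The branch conics have simple normal crossings. Thus $S_b$ is a smooth complete intersection of three quadrics, hence a K3 surface, and $\sS\to B$ is smooth.

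Put $\pi=\xi_1$ and $\pi'=\xi_1'$. The map $(\pi,\pi')$ is finite, so no curve is contracted by both. A fiber of either map is the curve $w_2^2=D_2$, $w_3^2=D_3$ over a tangent line of $D_1=0$. A general tangent meets $D_2D_3=0$ in four distinct points, and then the fiber is smooth and connected of genus 1. This proves (ii).

For $v=n_y$, the $i$-th equation has the solutions $\xi_i=\iota_j(y)$ and $\xi_i=\iota_k(y)$. So the locus $\det v=0$ consists of the curves
\[
\Gamma_e=\{(n_y,\ \iota_{e_1}y,\ \iota_{e_2}y,\ \iota_{e_3}y)\mid y\in\PP^1\},\qquad e_i\in\{1,2,3\}\setminus\{i\}.
\]
On $\Gamma_e$ the maps $\pi,\pi'$ are $\iota_2,\iota_3$ in some order. This proves (iii).

Let $e$ and $e'$ differ only in the last entry. The sections $\Gamma_e$ and $\Gamma_{e'}$ are distinct because $\iota_1\ne\iota_2$. They meet at the points where $y$ is fixed by $\iota_1\iota_2$. In characteristic zero the $N$-torsion of the N\'eron model is \'etale and separated over the base, so a non-zero torsion section is disjoint from the zero section. Therefore the translation taking $\Gamma_e$ to $\Gamma_{e'}$ has infinite order, for either fibration. It is an automorphism, because $S_b$ is a K3 surface.
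\end{proof}

\begin{corollary}\label{cor_birational}
The variety $L$ is irreducible. The parameter space $\sP$ is defined over $\QQ$, and it is birational over $\QQ$ to $\sS\times\mathbb A^8$.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem_dominant} and \ref{lem_admissible}, a dense open subset of $Z$ is open in the irreducible variety $\sS$. So $Z$ is irreducible. By Lemma \ref{lem_torus}, $L$ is irreducible and birational to $\sS\times\mathbb A^4$. By Lemma \ref{lem_general} it is a dense open set of parametrized lines of $F$. Finally, $\sP$ is a vector bundle of rank 4 given by linear equations over $\QQ$.
\end{proof}

\section{Rational points of the dominant component}\label{sec_points}

Fix a non-empty smooth open subset $U\subset\sP$, defined over $\QQ$, on which the construction gives a smooth family of simply connected numerical Godeaux surfaces $X_u$.

\begin{theorem}\label{thm_main}
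\leavevmode
\begin{enumerate}
\item[(a)] $U$ contains infinitely many irreducible hypersurfaces which are rational over $\QQ$. In particular, $U(\QQ)$ is Zariski dense.
\item[(b)] $U$ has the Hilbert property over every number field.
\item[(c)] $U(\Bbbk)$ is dense in $U(\KK)$ for every subfield $\Bbbk\subset\CC$. In particular, $U(\QQ)$ is dense in $U(\RR)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_main}
The simply connected numerical Godeaux surfaces defined over $\QQ$ are Zariski dense in $\sM$. For every field $\Bbbk\not\subset\RR$, those defined over $\Bbbk$ are dense in $\sM(\CC)$ in the classical topology.
\end{corollary}

\begin{proof}
The image of $U(\CC)$ contains a dense Zariski open subset of $\sM$, and such a subset is dense in the classical topology. Now apply Theorem \ref{thm_main} and Remark \ref{rem_field}.
\end{proof}

\begin{remark}
The Barlow surface has smooth Kuranishi space and deforms to surfaces with ample canonical class (\cite{CL}). So Corollary \ref{cor_main} remains true if we require $K$ to be ample. Part (b) also controls conditions which are not open. For example, for a Zariski dense set of $u\in U(\QQ)$, the Galois group acts on the geometric Picard group of $X_u$ through the same finite group as it does for the generic fiber (apply \cite{Serre}, Proposition 3.3.1).
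\end{remark}

For part (c) we first treat a single K3 surface.

\begin{proposition}\label{prop_closure}
Let $b\in B(\Bbbk)$ and $S=S_b$. The closure $\Sigma$ of $S(\Bbbk)$ in $S(\KK)$ contains every connected component of $S(\KK)$ which meets one of the curves $\Gamma_e$.
\end{proposition}

\begin{proof}
Consider one of the two fibrations, with its translation $\tau$ of infinite order. Let $T\subset\PP^1(\KK)$ be the set of points with smooth fiber $E_t$. A \emph{leaf} is a connected component of $E_t(\KK)$ with $t\in T$. We call $t\in T$ \emph{good} if the closure of the group generated by $\tau_t$ contains the identity component of $E_t(\KK)$.

We claim that the good points are dense in $T$. For $\KK=\RR$, a point is good as soon as $\tau_t$ is not torsion, and this excludes only countably many $t$.

For $\KK=\CC$, write locally $E_t=\CC/(\ZZ+\ZZ\omega(t))$ and $\tau_t=\beta_1(t)+\beta_2(t)\omega(t)$ with real $\beta_1,\beta_2$. The point $t$ is good unless $1,\beta_1(t),\beta_2(t)$ are linearly dependent over $\QQ$. If the claim fails, then by Baire's theorem one such relation holds on an open set. After a change of period basis, $\beta_2$ is constant there. Then $\beta_1=\tau_t-\beta_2\omega$ is real and holomorphic, hence also constant. By analytic continuation, $\tau$ is a monodromy invariant element of $H_1(E_t,\RR/\ZZ)$. Since $H^1(S,\RR)=0$, the invariant cycle theorem shows that $H_1(E_t,\RR)\cong H^1(E_t,\RR)$ has no non-zero invariants. So the invariant elements of $H_1(E_t,\RR/\ZZ)$ form a finite group. This contradicts the infinite order of $\tau$ and proves the claim.

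The set $\Sigma$ is closed and $\tau$-invariant. Hence it contains every leaf over a good point which it meets. The fibration is a proper submersion over $T$, so each leaf $\Lambda$ has a neighborhood $N\times\Lambda$ fibered by leaves, with $N\subset T$ open. If $\Sigma$ meets $\{t\}\times\Lambda$ for all $t$ in an open set $N'\subset N$, then the claim gives $N'\times\Lambda\subset\Sigma$.

Let $\Sigma^\circ$ be the interior of $\Sigma$. We obtain two consequences.
\begin{enumerate}
\item[(1)] $\Sigma^\circ$ contains every leaf which meets some $\Gamma_e$, because $\Gamma_e(\KK)\subset\Sigma$.
\item[(2)] Over $T$, both $\Sigma^\circ$ and its boundary $\partial\Sigma^\circ$ are unions of leaves.
\end{enumerate}

Suppose that $\partial\Sigma^\circ$ contains a leaf $\Lambda$ of $\pi$. The map $\pi'$ is not constant on the fiber containing $\Lambda$. So at a general point of $\Lambda$, the restriction $\pi'|_\Lambda$ is a local diffeomorphism and the fiber of $\pi'$ is smooth. By (2) applied to $\pi'$, the set $\partial\Sigma^\circ$ then has an interior point. This is impossible for the boundary of an open set. The same argument applies with $\pi$ and $\pi'$ exchanged.

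Thus every point of $\partial\Sigma^\circ$ lies on singular fibers of both fibrations. By Proposition \ref{prop_K3}(ii) there are only finitely many such points. A component of $S(\KK)$ stays connected when finitely many points are removed. So a component which meets $\Sigma^\circ$ lies in $\Sigma$, and we conclude by (1).
\end{proof}

A component of $S_b(\RR)$ may miss all the curves $\Gamma_e$. However, the action of $S_4$ gives $Z$ four fibrations of the same kind, one for each choice of the moving involution. The next lemma shows that one of them always works.

\begin{lemma}\label{lem_escape}
Let $v_0,\dots,v_3$ be invertible real traceless $2\times2$ matrices. Assume that any three of them are linearly independent and satisfy $D\ge0$. Then one of the matrices can be moved along a path of non-zero traceless matrices to a nilpotent matrix, with the other three fixed, so that all four inequalities $D\ge0$ are preserved.
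\end{lemma}

\begin{proof}
The inequality for a triple holds automatically if the product of its determinants is $\le0$. It is also preserved if $|\tr(uvw)|$ does not decrease while the determinant of the moving matrix tends monotonically to zero. Let $h$ be the number of positive determinants. In each case we stop the path when the determinant first vanishes.

If $h=0$, move $v_0$ along a segment towards a matrix of positive determinant. All products of three determinants stay $\le0$.

If $1\le h\le3$, choose $m$ with $\det v_m>0$ for odd $h$, and with $\det v_m<0$ for $h=2$. The product of the other three determinants is then negative. Choose $l$ such that $\det v_l$ and $\det v_m$ have opposite signs. After replacing $v_m$ by $-v_m$ if necessary, the quadratic polynomial $\det(v_l+tv_m)$ is monotone for $t\ge0$ and reaches zero. Along the path $v_l+tv_m$, the two triples containing both $l$ and $m$ have constant trace. The triple without $m$ satisfies its inequality automatically.

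If $h=4$, we use that $\det$ is a quadratic form of signature $(1,2)$. After changing signs, all four matrices lie in the same half of the cone $\det>0$. They satisfy a linear relation with non-zero coefficients, two of which have the same sign. After renumbering, we have $v_0=z_1v_1+z_2v_2+z_3v_3$ with $z_1<0$. By the reverse Cauchy--Schwarz inequality, $\det(v_0-tv_1)$ has two positive roots, and it decreases until the first one. The three traces involving the moving matrix $v_0-tv_1$ are fixed multiples of $z_1-t$, $z_2$ and $z_3$. None of them decreases in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
In a smooth irreducible variety, a proper closed subset is nowhere dense in the $\KK$-points. So all three assertions are birational invariants of smooth varieties. They also pass from $\sS$ to $\sS\times\mathbb A^8$; for (b) this follows from Theorem \ref{thm_BFP}. By Corollary \ref{cor_birational} it suffices to prove them for $\sS$.

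(a) Apply Proposition \ref{prop_K3} to the generic point of $B$, with the function field $\QQ(B)$ embedded in $\CC$. If $\tau$ is a translation of infinite order, the curves $\tau^n(\Gamma_e)$, $n\in\ZZ$, are distinct sections of $\pi$ over $\QQ(B)$. Their closures are distinct hypersurfaces of $\sS$, and each is birational over $\QQ$ to $B\times\PP^1$.

(b) Let $\Bbbk$ be a number field and $b\in B(\Bbbk)$. The curves $\tau^n(\Gamma_e)\cong\PP^1$ show that $S_b(\Bbbk)$ is Zariski dense. By Proposition \ref{prop_K3}(ii) and Theorem \ref{thm_Demeio}, the surface $S_b$ has the Hilbert property. Since $B$ is rational, Theorem \ref{thm_BFP} gives the Hilbert property for $\sS$.

(c) Let $z\in S_b(\KK)$ with $b\in B(\KK)$. Assume first that the component of $z$ in $S_b(\KK)$ meets some $\Gamma_e$. The map $\sS(\KK)\to B(\KK)$ is a proper submersion, hence locally trivial, and $\Gamma_e$ varies in a family isomorphic to $B\times\PP^1$. Choose $b_n\in B(\Bbbk)$ converging to $b$. Then there are points $z_n\in S_{b_n}(\KK)$ converging to $z$ whose components meet $\Gamma_e$. By Proposition \ref{prop_closure}, each $z_n$ lies in the closure of $\sS(\Bbbk)$, and hence so does $z$. This settles the case $\KK=\CC$, because $S_b(\CC)$ is connected.

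Now let $\KK=\RR$. Let $Z'\subset Z$ be the set where all four triples among $v_0,\dots,v_3$ are admissible. It is a dense open subset of $\sS$, and $S_4$ acts on it over $\QQ$. It suffices to approximate a given point $z\in Z'(\RR)$.

By \eqref{eq_inv}, each triple product has a real eigenline. So the four inequalities $D\ge0$ hold, and Lemma \ref{lem_escape} applies. After a permutation of the indices, the matrix which moves is $v_0$. By Proposition \ref{prop_K3}(i), its path lifts to a path in $S_b(\RR)$ starting at $z$, given by $w_i=\pm\sqrt{D_i}$. The endpoint has $\det v=0$, so it lies on some $\Gamma_e$. Thus $z$ satisfies the assumption made above, and it lies in the closure of $\sS(\Bbbk)$.
\end{proof}

\section{Summary and outlook}

Up to a rational factor, the parameter space of the Schreyer--Stenger family is birational to a family of elliptic K3 surfaces of positive rank over a rational base. This gives a construction of Godeaux surfaces without field extensions. One chooses $b\in B(\QQ)$ and a rational point of a curve $\tau^n(\Gamma_e)$, scales the twelve linear forms as in Lemma \ref{lem_torus}, and solves the linear system of \cite{SS}. The resulting surfaces are Zariski dense in $\sM$.

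Our approximation result is limited to the archimedean topology. The proof of Proposition \ref{prop_closure} uses connectedness, and it does not decide whether $U(\QQ)$ is dense in $U(\QQ_p)$ for a prime $p$. Such a statement would allow one to prescribe the reduction modulo $p$ of a Godeaux surface over $\QQ$.

\end{document}
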